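\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Two-sided rates in the central limit theorem for the elephant random walk with random step sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give upper and lower bounds of the same form for the error in the central limit theorem for the elephant random walk with random step sizes. They hold for every step-size law with finite variance, throughout the diffusive and critical regimes. They cover the Kolmogorov distance, the Zolotarev distances of order at most $2$, and every Wasserstein distance that is finite. No Cram\'er or lattice condition is imposed. In the diffusive regime we deduce necessary and sufficient conditions for each rate $n^{-\beta}$, $0<\beta\le1$. In particular, random step sizes can improve the Kolmogorov and Wasserstein rates from $n^{-1/2}$ to $n^{-1}$.
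\end{abstract}

\noindent{\bf Keywords.} Elephant random walk, Berry--Esseen bounds, Zolotarev distance, Wasserstein distance, lower bounds

\medskip
\noindent{\bf Mathematics Subject Classification:} 60F05, 60E10, 60G50, 82C41

\section{Introduction}

The elephant random walk (ERW) of Sch\"utz and Trimper \cite{ST} is a walk in which each step repeats or reverses a step drawn from the past. Fix $p\in(0,1]$ and $q\in[0,1]$. The first step $X_1$ equals $1$ with probability $q$, and $-1$ otherwise. For $n\ge2$, draw $\pi_n$ uniformly from $\{1,\dots,n-1\}$, and put $X_n=X_{\pi_n}$ with probability $p$ and $X_n=-X_{\pi_n}$ otherwise. All these choices are independent. The position at time $n$ is $T_n=X_1+\dots+X_n$.

The walk is asymptotically normal in the diffusive regime $p<3/4$ and in the critical regime $p=3/4$, but not for $p>3/4$; see \cite{BB,CGS,B18}. Rates of convergence were given by Fan, Hu and Ma \cite{FHM} and by Ma, El Machkouri and Fan \cite{MEF}, and were improved by Dedecker, Fan, Hu and Merlev\`ede \cite{DFHM}. Hu \cite{Hu} obtained Berry--Esseen bounds for the related step-reinforced walks. Recently, Murahara and Tokumitsu \cite{MT} found the exact order of the Kolmogorov distance for $T_n$, and of the error in its local limit theorem.

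Our subject is the ERW with random step sizes, due to Fan and Shao \cite{FS}; see \cite{FLM} for its moderate and large deviations. Let $Z,Z_1,Z_2,\dots$ be positive i.i.d.\ random variables, independent of $(X_i)$, with $\E Z=1$ and $\Var Z=\sigma^2\in[0,\infty)$. Set
\[
S_n=\sum_{i=1}^nX_iZ_i,\qquad \alpha=2p-1,\qquad a_n=\prod_{k=1}^{n-1}\Big(1+\frac\alpha k\Big)^{-1},\qquad v_n=\sum_{k=1}^na_k^2 .
\]
Then $\E S_n=(2q-1)/a_n$ and $a_n\asymp n^{-\alpha}$. Also $v_n\asymp n^{3-4p}$ if $p<3/4$, and $v_n\asymp\log n$ if $p=3/4$. The best rates we know of for this model are those of \cite{DFHM}. Under $\E Z^{2+\rho}<\infty$, the distance from $(a_nS_n-(2q-1))/\sqrt{v_n+na_n^2\sigma^2}$ to the normal law is shown there to be at most of order
\begin{equation}\label{old}
n^{-\rho/2}+v_n^{-1},\qquad n^{-(r\wedge\rho)/2}+v_n^{-1},\qquad n^{-\rho/2r}+v_n^{-1/r}.
\end{equation}
These refer respectively to the Kolmogorov distance ($\rho\le1$), the Zolotarev distance $\zeta_r$ ($\rho\le1$, $r\le2$) and the Wasserstein distance $W_r$ ($\rho\le r$, $1\le r\le2$).

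We remove the extra moment assumption, sharpen all three bounds, and prove corresponding lower bounds. Apart from the choice of normalization, the error has three sources: the memory of the walk, the tail of $Z$, and the closeness of $Z$ to a lattice. For $T_n$ the lattice forbids a Kolmogorov rate better than $n^{-1/2}$. For $S_n$ this obstruction can disappear, and the random signs remove the usual skewness term. We therefore have to follow all three sources down to the order $1/n$.

Two-sided bounds for independent summands were obtained by Rozovskii \cite{Roz} and Hall \cite{Hall}, and characterizations of polynomial rates by Ibragimov \cite{Ibr} and Bobkov \cite{BobD}. We use Hall's idea of isolating a leading term. The dependence is handled through the zeros of the elephant polynomials of Gu\'erin, Laulin and Raschel \cite{GLR}, as in \cite{MT}. For Wasserstein distances we follow Bobkov \cite{BobW} in combining an inequality of Rio \cite{Rio} with a corrected normal law.

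From now on $0<p\le3/4$. We write $x_n\ll y_n$ if $x_n\le Cy_n$ for all large $n$, and $x_n\asymp y_n$ if $x_n\ll y_n\ll x_n$. The positive constants $c,C$ may change between occurrences. They may depend on $p,q,r$ and the law of $Z$, but not on $n$. The variable $\N$ is standard normal, with law $\gamma$, distribution function $\Phi$ and density $\varphi$. The $j$th cumulant of $X$ is $\kappa_j(X)$, and $\E[X;A]$ means $\E[X\ind_A]$.

\section{Normal approximations}

Let $(b_n)$ be any positive sequence such that
\[
\eta_n:=1-\frac{\Var S_n}{b_n^2}\ge0,\qquad \eta_n\to0,\qquad\text{and put}\qquad S_n^*=\frac{S_n-\E S_n}{b_n}.
\]
Exact standardization corresponds to $\eta_n=0$. The choice made in \cite{DFHM} is $b_n^2=v_n/a_n^2+n\sigma^2$. We have $\Var S_n=\Var T_n+n\sigma^2$, and $a_nT_n$ is a martingale with
\[
\Var(a_nT_n)=v_n-(2q-1)^2-\alpha^2\sum_{k<n}a_{k+1}^2k^{-2}\,\E T_k^2 .
\]
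So that choice gives $\eta_n\asymp1/v_n$ if $p>1/2$, and $\eta_n\ll1/n$ if $p\le1/2$.

Let $\bar Z=Z\ind_{Z\le b_n}$ and $\bar S_n=\sum_{i\le n}X_iZ_i\ind_{Z_i\le b_n}$. The memory and the tail are measured by
\begin{equation}\label{Delta}
\Delta_n=\eta_n+\frac{|2q-1|}{v_n^{3/2}}+\frac1{v_n^3}+\frac{|\kappa_4(\bar S_n)|}{b_n^4}+n\,\E\min\Big(\frac{Z^2}{b_n^2},\frac{Z^6}{b_n^6}\Big).
\end{equation}
As we shall see,
\begin{equation}\label{k4S}
\kappa_4(\bar S_n)=n\kappa_4(\bar Z)+4\kappa_2(T_n)\,\kappa_3(\bar Z)\,\E\bar Z+\kappa_4(T_n)(\E\bar Z)^4 .
\end{equation}
These three terms must be kept together, because they can cancel. The closeness to a lattice is measured by
\[
A_n(c)=\sup_{u\ge1}\frac{e^{-cn\psi(u)}}{u\,b_n},\qquad\text{where}\quad \psi(u)=1-|\E\cos uZ| .
\]
Always $A_n(c)\le1/b_n$. If $Z$ is \emph{arithmetic}, that is, $Z\in h\mathbf Z$ a.s.\ for some $h>0$, then $A_n(c)\asymp1/b_n$. Otherwise $A_n(c)=o(1/b_n)$. Under Cram\'er's condition $\limsup_{u\to\infty}|\E e^{iuZ}|<1$, it is exponentially small.

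\subsection{Rates in the Kolmogorov and Zolotarev distances}

Write $\K(X)=\sup_x|\Pb(X\le x)-\Phi(x)|$. For $r>0$, let $l=\lceil r\rceil-1$, and let $\Lambda_r$ consist of the $C^l$ functions with $|f^{(l)}(x)-f^{(l)}(y)|\le|x-y|^{r-l}$. Then $\zeta_r(X,Y)=\sup_{f\in\Lambda_r}(\E f(X)-\E f(Y))$.

\begin{theorem}\label{thK}
Assume that $\E Z^2<\infty$, and let $r\in(0,2]$. There are constants $0<c<C$ such that
\begin{align*}
\K(S_n^*)&\ll\Delta_n+A_n(c)+n^{-9/8},& \Delta_n+A_n(C)&\ll\K(S_n^*)+n^{-9/8},\\
\zeta_r(S_n^*,\N)&\ll\Delta_n+A_n(c)^r+n^{-9/8},& \Delta_n+A_n(C)^r&\ll\zeta_r(S_n^*,\N)+n^{-9/8}.
\end{align*}
\end{theorem}

The upper and lower bounds differ in two respects. First, $c$ and $C$ are not equal, and we do not claim that they can be taken equal. This causes no loss in the corollaries below. Second, there is a remainder $n^{-9/8}$, which is absorbed whenever $\Delta_n\gg1/n$. We have not optimized its exponent. Some remainder is needed, since $S_n$ is exactly normal when $p=q=1/2$ and $Z$ is half-normal.

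\subsection{Rates in the Wasserstein distances}

For $r\le1$ the Wasserstein distance of order $r$ equals $\zeta_r$, so it is covered by Theorem \ref{thK}. For $r\ge1$, $W_r(X,Y)$ is the infimum of $\|X-Y\|_r$ over all couplings. When $r>1$, long steps cost more. Their contribution is
\[
\Omega_n(c)=\inf_{y\ge1}\Big\{n\,\E\big[e^{cZ^2/b_n^2};\,b_n<Z\le yb_n\big]+\Big(n\,\E\big[(Z/b_n)^r;\,Z>yb_n\big]\Big)^{1/r}\Big\}.
\]

\begin{theorem}\label{thW}
Let $r>1$ and assume that $\E Z^{\max(2,r)}<\infty$. There are constants $0<c<C$ such that
\begin{gather*}
W_r(S_n^*,\N)\ll\Delta_n+A_n(c)+\Omega_n(C)+n^{-9/8},\\
\Delta_n+A_n(C)+\Omega_n(c)\ll W_r(S_n^*,\N)+n^{-9/8}.
\end{gather*}
\end{theorem}

The moment of order $r$ is necessary for $W_r$ to be finite.

\subsection{Explicit rates}

Define
\[
m_n=\begin{cases}
n^{-1}+v_n^{-3/2}&\text{if }q\ne1/2,\\
n^{-1}+v_n^{-2}&\text{if }q=1/2,\ p\ne5/8,\\
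n^{-1}\log n&\text{if }q=1/2,\ p=5/8 .
\end{cases}
\]
This is the rate found in \cite{MT} for the \emph{local} limit theorem for $T_n$.

\begin{corollary}\label{cor1}
{\bf[i]} If $\E Z^{2+\rho}<\infty$ with $0<\rho\le2$, then, for $r\le 2$,
\[
\K(S_n^*)\ll\eta_n+m_n+n^{-\rho/2}+A_n(c),\qquad \zeta_r(S_n^*,\N)\ll\eta_n+m_n+n^{-\rho/2}+A_n(c)^r .
\]
If $r>1$ and $\E Z^{2+\rho}<\infty$ with $(r-2)_+<\rho\le2r$, then
\[
W_r(S_n^*,\N)\ll\eta_n+m_n+n^{-\rho/2r}+A_n(c).
\]
{\bf[ii]} Assume that $\E Z^4<\infty$. If $p<5/8$, assume also that
\begin{equation}\label{nondeg}
\kappa_4(Z)+\frac{4\kappa_3(Z)}{1-2\alpha}-\frac{2(1+2\alpha^2)}{(1-2\alpha)^2(1-4\alpha)}\ne0 .
\end{equation}
Let $r\le2$. Under Cram\'er's condition,
\[
\K(S_n^*)\asymp\zeta_r(S_n^*,\N)\asymp\eta_n+m_n .
\]
If $Z$ is arithmetic, then $\K(S_n^*)\asymp\eta_n+m_n+n^{-1/2}$ and $\zeta_r(S_n^*,\N)\asymp\eta_n+m_n+n^{-r/2}$. In both cases $W_r(S_n^*,\N)\asymp\K(S_n^*)$ for every $r>1$ with $\E Z^{2+2r}<\infty$.
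\end{corollary}

Item [i] contains the three bounds \eqref{old}. With the same normalization, it replaces $v_n^{-1/r}$ by $v_n^{-1}$ and enlarges the ranges of $\rho$ and $r$. For $p>1/2$, our lower bounds show that the term $v_n^{-1}$ is unavoidable with that normalization, whatever the law of $Z$. It disappears under exact standardization. The case $Z=1$, $\eta_n=0$ of item [ii] gives the Kolmogorov rates of \cite{MT}.

\begin{corollary}\label{cor2}
Let $p<3/4$, $b_n^2=\Var S_n$ and $0<\beta\le1$. For $0<r\le2$, we have $\zeta_r(S_n^*,\N)=O(n^{-\beta})$ if and only if the following three conditions hold:
\begin{itemize}
\item[(a)] $m_n=O(n^{-\beta})$;
\item[(b)] $\Pb(Z>x)=O(x^{-2-2\beta})$ if $\beta<1$, and $\E Z^4<\infty$ if $\beta=1$;
\item[(c)] either $\beta\le r/2$, or $\inf_{u\ge1}u^{2r/(2\beta-r)}\psi(u)>0$.
\end{itemize}
There is one exception: if $(p,q,\beta)=(5/8,1/2,1)$, then (a) and (b) must be replaced by
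\begin{equation}\label{exc}
\E[Z^4;Z\le x]=18\log x+O(1),\qquad x\to\infty .
\end{equation}
The criterion for $\K(S_n^*)=O(n^{-\beta})$ is the one for $r=1$. Finally, if $r>1$ and $\E Z^r<\infty$, then $W_r(S_n^*,\N)=O(n^{-\beta})$ if and only if $\K(S_n^*)=O(n^{-\beta})$ and
\begin{equation}\label{tailW}
\E[Z^r;Z>x]=O\Big(\big(x/\sqrt{\log x}\big)^{r-2-2r\beta}\Big),\qquad x\to\infty.
\end{equation}
\end{corollary}

In the exceptional case, bounded step sizes never give a rate better than $(\log n)/n$, but a suitable heavy tail cancels the effect of the memory and can give $1/n$.

For i.i.d.\ sums with four moments, Bobkov \cite{BobD} related a condition of type (c) to Kolmogorov rates, up to logarithmic factors. No such factors are lost here. For example, let $p\le7/12$ and let $Z$ take two values. By \cite[Lemma 6.3]{BobD} and Corollary \ref{cor2}, $\K(S_n^*)=O(1/n)$ if and only if the ratio of the two values is badly approximable.

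\section{Preliminary considerations and lemmas}

We take $n$ large, and write $b=b_n$, $k_j=\kappa_j(T_n)$ and $D=\Delta_n+n^{-9/8}$. Put
\[
\Theta=\begin{cases}n^{1/4}&\text{if }\alpha<1/4,\\ (n\log n)^{1/4}&\text{if }\alpha=1/4,\\ n^{\alpha}&\text{if }\alpha>1/4,\end{cases}
\qquad\quad \ep=\frac\Theta b .
\]
Note that $k_1=(2q-1)/a_n=O(\Theta)$.

\subsection{The walk with unit steps}

Let $\phi_n(\theta)=\E e^{i\theta T_n}$. The factorization below comes from \cite{GLR} for $l=0$, and both polynomial families are studied in \cite{MT}, together with the low-order cumulants. We include short proofs of the forms we need.

\begin{lemma}\label{lemprod}
We have $\phi_n(\theta)=F_0(\theta)+ik_1\sin\theta\,F_1(\theta)$. Here $F_0,F_1$ are real polynomials in $\cos\theta$ with $F_l(0)=1$, and there are numbers $\lambda_{l,j}>0$, depending on $n$, such that
\[
F_l(\theta)^2=\prod_{j=1}^{n-l}(1-\lambda_{l,j}\sin^2\theta),\qquad l=0,1 .
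\]
\end{lemma}

\begin{proof}
Since $\E[X_{n+1}\mid X_1,\dots,X_n]=\alpha T_n/n$, we have $\phi_{n+1}=\cos\theta\,\phi_n+\frac\alpha n\sin\theta\,\phi_n'$. Hence $\phi_n=R_{0,n}(\cos\theta)+i(2q-1)\sin\theta\,R_{1,n}(\cos\theta)$, where $R_{l,1}(x)=x^{1-l}$ and
\begin{equation}\label{rec}
R_{l,n+1}=\Big(1+\frac{l\alpha}n\Big)xR_{l,n}-\frac\alpha n(1-x^2)R_{l,n}' .
\end{equation}
So $R_{l,n}$ has degree at most $n-l$, has the parity of $n-l$, and satisfies $R_{l,n}(1)=a_n^{-l}$.

If $\alpha=0$, then $R_{l,n}=x^{n-l}$. Otherwise the right side of \eqref{rec} is $-\frac\alpha n(1-x^2)^{1-s}\big((1-x^2)^sR_{l,n}\big)'$, with $2s=l+n/\alpha$. If $\alpha>0$, the function $(1-x^2)^sR_{l,n}$ vanishes at $\pm1$. If $\alpha<0$, it is real or purely imaginary on $i\R$, and it tends to $0$ at $\pm i\infty$ because $n+n/\alpha<0$. By Rolle's theorem and induction, $R_{l,n}$ has $n-l$ distinct zeros $x_j$, lying in $(-1,1)$ in the first case and in $i\R$ in the second. They are symmetric about $0$, so we can take $\lambda_{l,j}=1/(1-x_j^2)$.
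\end{proof}

\begin{lemma}\label{lemcum}
We have $k_2\sim n/(1-2\alpha)$ if $\alpha<1/2$, and $k_2\sim n\log n$ if $\alpha=1/2$. For complex $\theta$ with $|\theta|\le c/\Theta$,
\begin{equation}\label{disc}
\phi_n(\theta)=e^{-k_2\theta^2/2}\big(1+O(\Theta|\theta|)\big),
\end{equation}
and $|k_j|\le j!\,(C\Theta)^j$ for all $j\ge3$. Moreover:
\begin{itemize}
\item[(i)] $|k_3|\asymp|2q-1|n^{3\alpha}$ if $\alpha>0$, and $k_3=O(1)$ if $\alpha\le0$;
\item[(ii)] $k_4/n\to-2(1+2\alpha^2)(1-2\alpha)^{-2}(1-4\alpha)^{-1}$ if $\alpha<1/4$;
\item[(iii)] $k_4=-9n\log n+O(n)$ if $\alpha=1/4$;
\item[(iv)] $-k_4\asymp n^{4\alpha}$ and $k_6\asymp n^{6\alpha}$ if $\alpha>1/4$ and $q=1/2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $P_{l,k}=\sum_j\lambda_{l,j}^k$ and $y=\sin^2\theta$, so that $\log F_l=-\frac12\sum_kP_{l,k}y^k/k$ near $0$. By \eqref{rec}, passing from $n$ to $n+1$ multiplies $F_l$ by $\sqrt{1-y}\,(1+\mu y\,\partial_y\log F_l)$, where $\mu=2\alpha/(n+l\alpha)$. Comparing coefficients gives
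\begin{gather*}
P_{l,1}(n+1)=(1+\mu)P_{l,1}(n)+1,\\
P_{l,2}(n+1)=(1+2\mu)P_{l,2}(n)+1+\tfrac12\mu^2P_{l,1}(n)^2,
\end{gather*}
and $P_{l,3}(n+1)\ge(1+3\mu)P_{l,3}(n)$ if $\alpha\ge0$.

These are linear first-order recurrences. The first gives $P_{l,1}\sim n/(1-2\alpha)$ and $P_{0,1}=n/(1-2\alpha)+O(n^{2\alpha})$ if $\alpha<1/2$, and $P_{l,1}\sim n\log n$ if $\alpha=1/2$. The second then gives $P_{l,2}\asymp\Theta^4$, and more precisely
\[
\frac{P_{0,2}}n\to\frac{1+2\alpha^2(1-2\alpha)^{-2}}{1-4\alpha}\quad(\alpha<1/4),\qquad P_{0,2}=\tfrac32n\log n+O(n)\quad(\alpha=1/4).
\]
For $\alpha>1/4$ we also get $n^{6\alpha}\ll P_{0,3}\le P_{0,2}^{3/2}\ll n^{6\alpha}$.

The difference $P^*=P_{0,1}-P_{1,1}$ satisfies $P^*(1)=1$ and
\[
P^*(n+1)=\Big(1+\frac{2\alpha}n\Big)P^*(n)+\frac{2\alpha^2P_{1,1}(n)}{n(n+\alpha)} .
\]
Thus $|P^*|\ll1+n^{2\alpha}\ll\Theta^2$. For $0<\alpha\le1/2$ we also have
\begin{equation}\label{Pstar}
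a_n^2P^*\ge\prod_{k<n}\frac{1+2\alpha/k}{(1+\alpha/k)^2}\ge1-\sum_{k\ge1}\frac1{(2k+1)^2}\ge\frac34 .
\end{equation}
Expanding $\log\phi_n=\log F_0+\log(1+ik_1\sin\theta\,F_1/F_0)$ yields
\begin{gather*}
k_2=P_{0,1}-k_1^2,\qquad k_3=-k_1(3P^*-1-2k_1^2),\\
k_4=4P_{0,1}-6P_{0,2}+4k_1^2(3P^*-1)-6k_1^4,
\end{gather*}
and $k_6=120P_{0,3}+O(P_{0,1}+P_{0,2})$ if $q=1/2$. The assertions on $k_2$ and (i)--(iv) follow. For the lower bound in (i), note that $3P^*-2k_1^2\ge a_n^{-2}/4$ by \eqref{Pstar}.

Finally, $\lambda_{l,j}\le P_{l,2}^{1/2}\ll\Theta^2$, $P_{l,1}\ll\Theta^4$ and $P_{l,1}-k_2=O(\Theta^2)$. So $\log F_l=-k_2\theta^2/2+O(\Theta^2|\theta|^2)$ for $|\theta|\le c/\Theta$, which proves \eqref{disc}. For small $c$, the function $\log\phi_n+k_2\theta^2/2$ is then analytic and bounded in this disc, and Cauchy's estimates give the bound on $k_j$.
\end{proof}

Since $b^2\sim k_2+n\sigma^2$, we obtain
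\begin{equation}\label{scales}
n\ll b^2\ll\Theta^4,\qquad \frac{n^\alpha}b\asymp v_n^{-1/2},\qquad \frac bn\ll\ep\to0,\qquad \frac1b\ll\ep^2,\qquad \ep^6\ll D .
\end{equation}
For the last relation, note that $\ep^5=o(n^{-9/8})$ if $\alpha\le1/4$, while $\ep\asymp v_n^{-1/2}$ if $\alpha>1/4$.

\subsection{Decay of the characteristic function}

For $b\le B\le\infty$, put $Z_B=Z\ind_{Z\le B}$ and
\[
S^*_{n,B}=\frac1b\Big(\sum_{i=1}^nX_iZ_i\ind_{Z_i\le B}-k_1\Big),\qquad \chi_B(t)=\E e^{itS^*_{n,B}} .
\]
Thus $S^*_{n,\infty}=S_n^*$. All estimates below are uniform in $B$.

Since $2\psi(u)=\min_\pm\E|e^{iuZ}\pm1|^2$, the function $\sqrt\psi$ is even and subadditive. If $\psi(u)=0$ with $0<u\le1$, then $Z\ge\pi$ a.s., which contradicts $\E Z=1$. Hence $\psi(u)\asymp u^2$ on $[-1,1]$, and $\sqrt\psi$ is Lipschitz.

\begin{lemma}\label{lemdecay}
There is $c_0\in(0,1/4]$ such that, for real $t$,
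\[
|\chi_B(t)|\ll\begin{cases}e^{-c_0n\psi(t/b)}&\text{for all }t,\\ e^{-c_0|t|}&\text{for }|t|\le b,\\ e^{-c_0t^2}&\text{for }|t|\le1/\ep .\end{cases}
\]
\end{lemma}

\begin{proof}
We use K\"ursten's construction of the walk \cite{Ku}. Each step $j\ge2$ is a fresh fair sign with probability $2\delta:=1-|\alpha|$, and equals $\operatorname{sgn}(\alpha)X_{\pi_j}$ otherwise. Let $n'=n-\lfloor\delta n\rfloor$, and let $I$ count the fresh $j\in(n',n]$ that are not among $\pi_2,\dots,\pi_n$. Then
\[
I\ge\sum_{n'<j\le n}\big(\ind_{j\text{ fresh}}-\ind_{\pi_j>n'}\big).
\]
The summands are independent and bounded, with means at least $\delta$. By Hoeffding's inequality, $\Pb(I\le cn)\le e^{-cn}$. Given the $\pi_j$ and the set of fresh times, the $I$ steps counted are fair signs, independent of each other and of the other steps. Therefore $|\phi_n(\theta)|\le\E|\cos\theta|^I\ll e^{-cn\sin^2\theta}$.

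Write $u=t/b$ and $\E e^{iuZ_B}=\varrho e^{i\theta}$ with $\varrho\ge0$. Conditioning on $(X_i)$ gives
\begin{equation}\label{polar}
|\chi_B(t)|=\varrho^n|\phi_n(\theta)| .
\end{equation}
Now $1-\varrho^2+\sin^2\theta\ge1-|\varrho\cos\theta|\ge\psi(u)-2\Pb(Z>b)$, and $n\Pb(Z>b)\to0$. This proves the first bound. It implies the other two if $p<3/4$.

Let $p=3/4$. The first bound gives the second when $c\log n\le|t|\le b$. For $|t|\le c\log n$ we have $\sin\theta=(1+o(1))t/b$. Since $|1-x|\le e^{-x+x^2/2}$ for real $x$, Lemma \ref{lemprod} gives
\[
|F_l(\theta)|\le\exp\big(-\tfrac12P_{l,1}\sin^2\theta+\tfrac14P_{l,2}\sin^4\theta\big)\le e^{-t^2/3},
\]
provided $c$ is small. So $|\chi_B(t)|\ll(1+|t|)e^{-t^2/3}$ in this range, which contains $|t|\le1/\ep$.
\end{proof}

The next lemma replaces Cram\'er's condition. It rests on the separation of the level sets of a subadditive function, a device also used by Klartag and Sodin \cite{KS}.

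\begin{lemma}\label{lemarith}
Let $p<3/4$. Fix $c'>0$ and $s>0$, and put $c=c'/(s+5)$ and $T=1/A_n(c)$. Then
\[
\int_b^Ne^{-c'n\psi(t/b)}\,dt\ll(N/T)^s\qquad\text{uniformly for }b\le N\le T .
\]
\end{lemma}

\begin{proof}
By the definition of $T$,
\begin{equation}\label{defT}
e^{-cn\psi(t/b)}\le t/T\qquad(t\ge b).
\end{equation}
Let $E_L=\{t\in[b,N]:n\psi(t/b)\le L\}$. By \eqref{defT}, this set is empty unless $e^{cL}N/T\ge1$. If $t,t'\in E_L$, then $n\psi((t-t')/b)\le4L$. If moreover $|t-t'|<Te^{-4cL}$, then \eqref{defT} forces $|t-t'|<b$, and so $|t-t'|\ll\sqrt L$.

We can cover $[b,N]$ by at most $e^{4cL}+1$ half-open intervals of length $Te^{-4cL}$. So the Lebesgue measure of $E_L$ satisfies
\[
|E_L|\ll\sqrt L\,e^{4cL}\,(e^{cL}N/T)^s .
\]
The integral equals $\int_0^\infty c'e^{-c'L}|E_L|\,dL$, and $(s+4)c<c'$.
\end{proof}

\subsection{Expansion of the Laplace transform}

Let $U_B(z)=\E e^{zZ_B/b}-1$. Conditioning on $(X_i)$ and using Lemma \ref{lemcum}, we get
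\begin{equation}\label{mgf}
\E e^{zS^*_{n,B}}=\exp\Big(\Psi\big(U_B(z),U_B(-z)\big)-\frac{k_1z}b\Big)
\end{equation}
whenever $|U_B(\pm z)|\le c/\Theta$, where
\[
\Psi(x,x')=\frac n2\log\big((1+x)(1+x')\big)+\sum_{j\ge1}\frac{k_j}{j!}\Big(\frac12\log\frac{1+x}{1+x'}\Big)^j .
\]
Here and below, $z$ is complex if $B<\infty$ and purely imaginary if $B=\infty$.

Put $Y=\bar Z/b\in[0,1]$, $y_j=\E Y^j$, $\tilde y_j=\kappa_j(Y)$ and $\bar\kappa_j=\kappa_j(\bar S_n/b)$. Put also $\tau=n\E[Z^2/b^2;Z>b]$, so that the last term of \eqref{Delta} is $\tau+ny_6$. From \eqref{mgf} with $B=b$,
\begin{equation}\label{cums}
\begin{gathered}
\bar\kappa_1=k_1y_1,\qquad\bar\kappa_2=n\tilde y_2+k_2y_1^2,\qquad\bar\kappa_3=k_1\tilde y_3+k_3y_1^3,\\
\bar\kappa_4=n\tilde y_4+4k_2y_1\tilde y_3+k_4y_1^4,\qquad\bar\kappa_5=k_1\tilde y_5+10k_3y_1^2\tilde y_3+k_5y_1^5,\\
\bar\kappa_6=n\tilde y_6+k_2(6y_1\tilde y_5+10\tilde y_3^2)+20k_4y_1^3\tilde y_3+k_6y_1^6 .
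\end{gathered}
\end{equation}
This includes \eqref{k4S}. We have $y_1\le1/b$ and $y_1\sim1/b$. By the log-convexity of moments, $y_iy_j\le y_1y_{i+j-1}\le y_{i+j}$ for $i,j\ge1$. Hence $|\tilde y_j|\ll y_j$ and $\tilde y_j=y_j+O(y_{j-1}/b)$ for $2\le j\le6$.

In particular $\bar\kappa_4=ny_4+k_4y_1^4+O(by_3)$, where $by_3\le b\sqrt{y_2y_4}\ll ny_4+1/n$. Note also that $m_n\asymp|2q-1|v_n^{-3/2}+\ep^4$. With $\delta_n=n\E\min(Z^2/b^2,Z^4/b^4)$, Lemma \ref{lemcum} therefore gives
\begin{equation}\label{rough}
\Delta_n\ll\eta_n+m_n+\delta_n,\qquad m_n\ll\Delta_n+\delta_n+1/n .
\end{equation}
By dominated convergence $\delta_n\to0$, so $D\to0$.

\begin{lemma}\label{lemPi}
Let $\Pi(z)=\sum_{j=1}^6\bar\kappa_jz^j/j!-k_1z/b-z^2/2$, and let $\|\Pi\|$ be the sum of the absolute values of its coefficients. Then $\|\Pi\|+n^{-9/8}\asymp D$.
\end{lemma}

\begin{proof}
We have $1-\E\bar Z\le b\tau/n$. Also $b^2\bar\kappa_2=n\E\bar Z^2+(k_2-n)(\E\bar Z)^2$, while $\Var S_n=n\E Z^2+k_2-n$. Thus
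\begin{equation}\label{k12}
\bar\kappa_1-k_1/b=o(D),\qquad 1-\bar\kappa_2=\eta_n+\tau+o(D).
\end{equation}
By H\"older's inequality, $y_j\ll n^{-1}D^{(j-2)/4}$ for $2\le j\le6$. This gives $by_5\ll(b/n)D^{3/4}=o(D)$. It also gives
\[
|k_1|y_3\ll|2q-1|\,n^{\alpha-1}D^{1/4}=o(D),
\]
where we use $D\ge n^{-9/8}$ if $\alpha\le1/8$, and $D\ge|2q-1|v_n^{-3/2}$ if $\alpha>1/8$.

Next, $(by_3)^2\le by_5=o(D)$, so $\ep^4by_3=o(D)$ by \eqref{scales}. If $\alpha>0$, then $|k_3|y_1^3\asymp|2q-1|v_n^{-3/2}$; if $\alpha\le0$, both quantities are $O(n^{-3/2})$. Finally, $k_5=0$ when $q=1/2$, and $\ep^5=o(D)$ when $q\ne1/2$. So \eqref{cums} becomes
\begin{equation}\label{k356}
\bar\kappa_3=k_3y_1^3+o(D),\qquad\bar\kappa_5=o(D),\qquad\bar\kappa_6=ny_6+k_6y_1^6+o(D).
\end{equation}
If $q=1/2$ and $\alpha>1/4$, then $k_6y_1^6$ is \emph{positive} and of order $v_n^{-3}$, so it cannot cancel $ny_6$. In all other cases, $k_6y_1^6$ and $v_n^{-3}$ are $o(D)$. The lemma follows on comparing \eqref{k12} and \eqref{k356} with \eqref{Delta}.
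\end{proof}

Fix an integer $R\ge2$ and let $M=12R$. Write $\Psi_k$ for the homogeneous part of degree $k$ of $\Psi$, and define
\[
\ell_B(z)=\sum_{k=1}^M\Psi_k\big(U_B(z),U_B(-z)\big)-\frac{k_1z}b-\frac{z^2}2 .
\]
This function is entire when $B<\infty$.

\begin{lemma}\label{lemexp}
If $|U_B(\pm z)|\le\ep^{-1/2}/b$, then
\begin{equation}\label{e1}
\E e^{zS^*_{n,B}}=\exp\big(z^2/2+\ell_B(z)+O(D^R)\big).
\end{equation}
For all $z$, with $V=\sum_\pm|U_B(\pm z)-U_b(\pm z)|$, we have
\begin{align}
\ell_b(z)&=\Pi(z)+n\sum_{j\ge4}\frac{y_{2j}z^{2j}}{(2j)!}+O\big(\ep De^{M|z|}\big)=O\big(De^{M|z|}\big),\label{e2}\\
\ell_B(z)&=\ell_b(z)+n\E\big[\cosh(zZ/b)-1;\,b<Z\le B\big]+O\big(bV(e^{|z|}+bV)^M\big).\label{e3}
\end{align}
\end{lemma}

\begin{proof}
We have $\Psi_1=\frac n2(x+x')+\frac{k_1}2(x-x')$. By Lemma \ref{lemcum}, the absolute values of the coefficients of $\Psi_k$ sum to at most $C^k(b^2+\Theta^k)$. Since $b^2\ll\Theta^4$, the terms with $k>M$ contribute $O(\ep^{M/2})=O(D^R)$ to \eqref{mgf}. This proves \eqref{e1}.

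The Taylor polynomial of degree $6$ of $\ell_b$ is $\Pi$. Consider the terms of degree $j\ge7$ in $z$. Those coming from $\Psi_1$ give the series in \eqref{e2}, plus $O(by_6e^{|z|})$. Those coming from $\Psi_k$, $2\le k\le M$, involve products with $j_1+\dots+j_k=j$ and $j_i\ge1$, for which
\[
y_{j_1}\cdots y_{j_k}\le y_1^{k-1}y_{j-k+1}\le b^{-k}\,\E[\bar ZY^{j-k}] .
\]
Now $b^{2-k}Y^{j-k}\le b^{-5}+Y^5$ and $\ep^kY^{j-k}\le\ep^7+Y^7$. So, by \eqref{scales},
\[
(b^2+\Theta^k)\,y_{j_1}\cdots y_{j_k}\ll\ep^7+by_6\ll\ep D .
\]
Summing against $\prod_i|z|^{j_i}/j_i!$ gives the first equality in \eqref{e2}. The second follows from Lemma \ref{lemPi}.

For \eqref{e3}, the part $\frac n2(x+x')$ of $\Psi_1$ gives the explicit term. The remaining parts are bounded by the mean value theorem, since $|k_1|\ll b$, the coefficients of $\Psi_k$ are $O(b^k)$ for $2\le k\le M$, and $b|U_b(z)|\le e^{|z|}$.
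\end{proof}

\subsection{A corrected normal approximation}

For a signed measure $\nu$, let $\|\nu\|_{(r)}$ be the supremum of $\int f\,d\nu$ over those $f\in\Lambda_r$ with $f^{(j)}(0)=0$ for all $0\le j<r$. Such functions satisfy $|f(x)|\le|x|^r$. If two laws have the same moments of integer order less than $r$, then the norm of their difference is their $\zeta_r$ distance.

\begin{proposition}\label{prop}
There are constants $c_1,C_1$, depending on $R$, with the following property. Let $b\le B<\infty$ and suppose that
\[
\Gamma:=D+n\E\big[e^{C_1Z^2/b^2};\,b<Z\le B\big]\le1 .
\]
Then there is a real function $h$ with $\int h\,d\gamma=0$ and $\|h\|_{L^{2R}(\gamma)}\ll\Gamma$, such that $\nu=\Pb_{S^*_{n,B}}-(1+h)\gamma$ satisfies
\[
\sup_x|\nu((-\infty,x])|\ll\Gamma^R+A_n(c_1),\qquad\|\nu\|_{(r)}\ll\Gamma^R+A_n(c_1)^r\quad(0<r\le R).
\]
Moreover, the moments of $\nu$ of order at most $R$ are $O(\Gamma^R)$.
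\end{proposition}

\begin{proof}
\emph{a) Construction of $h$.} Let $\delta=M/C_1$, which we take small in terms of $R$ and $c_0$. Since $|z|x\le C_1x^2+|z|^2/(4C_1)$, the estimates \eqref{e2} and \eqref{e3} give $|\ell_B(z)|\ll\Gamma e^{\delta|z|^2}$ for all $z$. Write
\[
\sum_{k=1}^{R-1}\frac{\ell_B(z)^k}{k!}=\sum_{j\ge1}h_jz^j .
\]
The $h_j$ are real, and Cauchy's estimates give $|h_j|\ll\Gamma(2eR\delta/j)^{j/2}$. Let $H_j$ be the monic Hermite polynomials, so that $\int e^{zx}H_j\,d\gamma=z^je^{z^2/2}$. By hypercontractivity, $\|H_j\|_{L^{2R}(\gamma)}\le(2R-1)^{j/2}\sqrt{j!}$. Hence $h=\sum_jh_jH_j$ has the required norm. The Fourier transform of $(1+h)\gamma$ is $e^{-t^2/2}\sum_{k<R}\ell_B(it)^k/k!$. It is $O(e^{-t^2/4})$, and so is each of its derivatives. In particular, $(1+h)\gamma$ has a uniformly bounded density.

\emph{b) Small frequencies.} Let $|t|\le\ep^{-1/4}$. If $|z-it|\le1$, then $|U_B(\pm z)|\ll(1+|t|)/b+1/n$, so \eqref{e1} applies, and its remainder is analytic. By Cauchy's estimates we can write $\chi_B(t)=e^{-t^2/2+L(t)}$, where
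\[
L(t)-\ell_B(it)=O(\Gamma^R),\qquad L(t)=O(\Gamma e^{2\delta t^2}),
\]
and the derivatives obey the same bounds. By Taylor's formula,
\[
\hat\nu(t)=\frac{L(t)^R}{(R-1)!}\int_0^1(1-s)^{R-1}e^{-t^2/2+sL(t)}\,ds+e^{-t^2/2}\sum_{k<R}\frac{L(t)^k-\ell_B(it)^k}{k!} .
\]
Lemma \ref{lemdecay} gives $|e^{-t^2/2+sL(t)}|=|\chi_B(t)|^se^{-(1-s)t^2/2}\ll e^{-c_0t^2}$. Differentiating, we obtain $|\hat\nu^{(j)}(t)|\ll\Gamma^Re^{-c_0t^2/2}$ for $j\le R+1$, if $\delta$ is small. At $t=0$ this proves the assertion on moments.

\emph{c) Large frequencies.} Taking $z=\pm1$ in \eqref{e1} shows that each moment of $S^*_{n,B}$ is bounded. Hence so is each derivative of $\chi_B$. On an interval of length one, the Landau--Kolmogorov inequality reads
\[
\|f^{(j)}\|_\infty^2\le C_j\|f\|_\infty\big(\|f\|_\infty+\|f^{(2j)}\|_\infty\big).
\]
The function $t\mapsto\sqrt{n\psi(t/b)}$ is Lipschitz, uniformly in $n$. So the first two bounds of Lemma \ref{lemdecay} also hold for the derivatives of $\chi_B$, with a smaller constant in the exponent. Since $\exp(-c\ep^{-1/4})\ll\ep^{6R}\ll\Gamma^R$, we conclude with b) that, for some $c'>0$,
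\begin{align}
|\hat\nu^{(j)}(t)|&\ll\Gamma^Re^{-c'|t|}&&(|t|\le b,\ j\le R+1),\label{f1}\\
|\hat\nu(t)|+|\hat\nu'(t)|&\ll e^{-c'n\psi(t/b)}&&(|t|\ge b).\notag
\end{align}
Put $c_1=c'/(2R+7)$. If $p<3/4$, let $T=1/A_n(c_1)$. Lemma \ref{lemarith} with $s=2R+2$ gives
\begin{equation}\label{f2}
\int_{b\le|t|\le N}\big(|\hat\nu|+|\hat\nu|^2+|\hat\nu'|^2\big)\,dt\ll(N/T)^{2R+2}\qquad(b\le N\le T).
\end{equation}
If $p=3/4$, let $T=b$. Then \eqref{f2} is trivial, and $1/T$ is smaller than any power of $D$. In both cases it is enough to prove the bounds with $1/T$ in place of $A_n(c_1)$.

\emph{d) Inversion.} Below, $N$ runs over the numbers $2^{-j}T>b$ with $j\ge0$. Since $\hat\nu(0)=0$, Esseen's smoothing inequality, \eqref{f1} and \eqref{f2} give
\[
\sup_x|\nu((-\infty,x])|\ll\int_{-T}^T\frac{|\hat\nu(t)|}{|t|}\,dt+\frac1T\ll\Gamma^R+\sum_N\frac1N\Big(\frac NT\Big)^{2R+2}+\frac1T\ll\Gamma^R+\frac1T .
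\]

Now let $\vartheta$ be an even Schwartz function whose Fourier transform equals $1$ on $[-1/2,1/2]$ and vanishes outside $[-1,1]$. Put $\vartheta_s(x)=s\vartheta(sx)$. Let $f$ be as in the definition of $\|\cdot\|_{(r)}$. The moments of $\vartheta$ of positive order vanish, so $\|f-f*\vartheta_s\|_\infty\ll s^{-r}$. Let $N_0$ be the number of the form $2^{-j}T$ in $(b/2,b]$, and put $g_N=(\vartheta_N-\vartheta_{N/2})*\nu$. Since $\vartheta_{N/4}*g_N=0$,
\[
\int f\,d\nu=\int(f-f*\vartheta_T)\,d\nu+\int f\cdot(\vartheta_{N_0}*\nu)\,dx+\sum_N\int(f-f*\vartheta_{N/4})\,g_N\,dx .
\]
The first term is $O(T^{-r})$. For the others we use
\[
\int(1+|x|^j)|g(x)|\,dx\ll\|\hat g\|_2+\|\hat g^{(j+1)}\|_2,
\]
which follows from the Cauchy--Schwarz inequality and Plancherel's theorem. With $j=R$, \eqref{f1} shows that the second term is $O(\Gamma^R)$. With $j=0$, \eqref{f1} and \eqref{f2} give $\|g_N\|_1\ll\Gamma^R+(N/T)^{R+1}$. So the last sum is at most of order
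\[
\sum_NN^{-r}\big(\Gamma^R+(N/T)^{R+1}\big)\ll\Gamma^R+T^{-r}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thK}}

Take $R=2$. Let $S^{(i)}$ denote $S^*_{n,b}$ with its $i$th summand removed. It is independent of $Z_i$, and its second moment is bounded by Lemma \ref{lemPi}.

\medskip
\noindent\emph{1) Upper bounds.} Apply Proposition \ref{prop} with $B=b$, so that $\Gamma=D$. Since $\int(1+x^2)|h|\,d\gamma\ll D$, we get
\[
\K(S^*_{n,b})\ll D+A_n(c_1),\qquad\|\Pb_{S^*_{n,b}}-\gamma\|_{(r)}\ll D+A_n(c_1)^r .
\]
As $\Pb(S_n^*\ne S^*_{n,b})\le n\Pb(Z>b)\le\tau\le D$, the bound for $\K(S_n^*)$ follows.

For $\zeta_r$, let $\Sigma=\sum_i(Z_i/b)\ind_{Z_i>b}$. This variable is either $0$ or at least $1$, and it dominates $|S_n^*-S^*_{n,b}|$. So, for $f$ as in the definition of $\|\cdot\|_{(r)}$ with $r\le2$,
\[
|f(S_n^*)-f(S^*_{n,b})|\le|S^*_{n,b}|\,\Sigma+2\Sigma^2 .
\]
We have $\E\Sigma^2\le\tau+\tau^2$. Also $\E[|S^*_{n,b}|\Sigma]\ll\tau$, because $S^*_{n,b}=S^{(i)}$ on $\{Z_i>b\}$. Since $S_n^*$ is centered, $\zeta_r(S_n^*,\N)=\|\Pb_{S_n^*}-\gamma\|_{(r)}\ll D+A_n(c_1)^r$.

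\medskip
\noindent\emph{2) Lower bound in terms of $\Delta_n$.} Let $d_n$ be either $\K(S_n^*)$ or $\zeta_r(S_n^*,\N)$. Apply Lemma \ref{lemexp} with $B=\infty$ and $z=it$, so that $bV\le4b\Pb(Z>b)=o(D)$. Uniformly for $|t|\le1$,
\[
e^{t^2/2}\chi_\infty(t)-1=\Pi(it)+J(t)+o(D),
\]
where
\[
J(t)=n\sum_{j\ge4}\frac{y_{2j}(-t^2)^j}{(2j)!}+n\E[\cos(tZ/b)-1;Z>b].
\]
Note that $|J(t)|\ll\omega:=n\E\min(1,Z^8/b^8)$, and that $J(t)-n\E\cos(tZ/b)$ is a polynomial of degree at most $6$.

Fix a smooth function $g$ supported in $(-1,1)$. Testing the laws of $S_n^*$ and $\N$ against the Schwartz function $x\mapsto\int g(t)e^{t^2/2+itx}\,dt$ gives
\begin{equation}\label{test}
\Big|\int g(t)\big(\Pi(it)+J(t)\big)\,dt\Big|\le C_g\,d_n+o(D).
\end{equation}
Choosing seven functions $g$ dual to $1,t,\dots,t^6$, and using Lemma \ref{lemPi}, we find
\begin{equation}\label{low1}
D\le C\big(d_n+\omega+n^{-9/8}\big).
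\end{equation}

To bound $\omega$, let $g_1\ne0$ be smooth, real, even and supported in $(-1/2,1/2)$. Put $g_0(t)=e^{-t^2}(g_1*g_1)(t)$, so that $\hat g_0>0$ everywhere. The function $g=g_0^{(8)}$ annihilates polynomials of degree at most $7$, so \eqref{test} becomes
\[
n\E\big[(Z/b)^8\,\hat g_0(Z/b)\big]\le Cd_n+o(D).
\]
For each fixed $L\ge1$, it follows that
\[
\omega\le C_Ld_n+o(D)+n\Pb(Z>Lb)\le C_Ld_n+o(D)+L^{-2}D .
\]
Inserting this in \eqref{low1} with $L$ large, we obtain $D\ll d_n+n^{-9/8}$.

\medskip
\noindent\emph{3) Lower bound in terms of $A_n$.} For the Kolmogorov distance, put $r=1$. If $p=3/4$, then $A_n(C)^r\le b^{-r}\ll\Delta_n$, and we are done. Let $p<3/4$. Choose $C_0$ with $\max(n,k_2)\le C_0n$, and fix $C\ge3C_0/\min(r,1)$. We may assume that $A_n(C)^r\ge n^{-2}$.

Choose $u\ge1$ such that $t=ub$ satisfies $e^{-Cn\psi(u)}/t\ge A_n(C)/2$. Then $\psi(u)\ll(\log n)/n$. Write $\E e^{iuZ}=\pm\varrho e^{i\theta}$ with $\varrho\ge0$ and $|\theta|\le\pi/2$. Since $\varrho\cos\theta=1-\psi(u)$, we have $\theta^2\ll(\log n)/n$, and so $\Theta\theta\to0$. By \eqref{polar}, \eqref{disc} and the inequality $\cos\theta\le e^{-\theta^2/2}$,
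\[
\lambda:=|\chi_\infty(t)|\gg\varrho^ne^{-k_2\theta^2/2}\ge(\varrho\cos\theta)^{C_0n}\ge e^{-2C_0n\psi(u)} .
\]
In particular $\lambda$ is bounded below by a power of $n$, so $e^{-t^2/2}\le\lambda/4$.

Testing against $\cos tx$ and $\sin tx$ gives $\zeta_r(S_n^*,\N)\gg\lambda t^{-r}\gg A_n(C)^r$. For $\K$, take $f(x)=e^{itx}\ind_{|x|\le2/\sqrt\lambda}$, whose total variation is $O(t/\sqrt\lambda)$. By Chebyshev's inequality, $|\E f(S_n^*)-\E f(\N)|\ge\lambda/4$. Hence $\K(S_n^*)\gg\lambda^{3/2}/t\gg A_n(C)$. \qed

\section{Proof of Theorem \ref{thW}}

We use two known inequalities, valid for every $r\ge1$. By Rio \cite[Theorem 3.1]{Rio}, any two laws on $\R$ with finite moments of order $r$ satisfy
\begin{equation}\label{rio}
W_r\le C_r\,\zeta_r^{1/r}.
\end{equation}
By Ledoux \cite[Theorem 2]{Led} in dimension one, an absolutely continuous law $G$ satisfies
\begin{equation}\label{led}
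W_r(G,\gamma)^r\le r^r\int\big|G((-\infty,x])-\Phi(x)\big|^r\varphi(x)^{1-r}\,dx .
\end{equation}
Take $R=\lceil r\rceil$. Rosenthal's inequality for nonnegative summands gives, for $B\ge b$,
\begin{equation}\label{trunc}
\|S_n^*-S^*_{n,B}\|_r\ll\big(n\E[(Z/b)^r;Z>B]\big)^{1/r}+\tau .
\end{equation}

\medskip
\noindent\emph{1) Upper bound.} The choice $y=1$ shows that $\Omega_n(C_1)\to0$. Choose $y$ that attains the infimum in $\Omega_n(C_1)$ up to an error $D$. Apply Proposition \ref{prop} with $B=yb$; then $\Gamma\to0$. By \eqref{trunc}, it suffices to prove that $W_r(S^*_{n,B},\N)\ll\Gamma+A_n(c_1)$.

We first replace $(1+h)\gamma$ by a probability measure. Let $E=\{h\ge-1/2\}$. Then
\[
\int_{E^c}(1+|x|^R)(1+|h|)\,d\gamma\ll\int(1+|x|^R)|h|^R\,d\gamma\ll\Gamma^R .
\]
In particular, the Gram matrix of $1,x,\dots,x^{R-1}$ in $L^2(E\cap[-1,1],\gamma)$ converges to an invertible matrix. So there is a polynomial $P$ of degree less than $R$, with coefficients $O(\Gamma^R)$, such that
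\[
G=\ind_E\big(1+h+P\ind_{[-1,1]}\big)\gamma
\]
has the same moments of orders $0,\dots,R-1$ as $S^*_{n,B}$. For large $n$, $G$ is a probability measure. Proposition \ref{prop} gives $\zeta_r(S^*_{n,B},G)\ll\Gamma^R+A_n(c_1)^r$. By \eqref{rio},
\[
W_r(S^*_{n,B},G)\ll\Gamma+A_n(c_1).
\]
Finally, $\|dG/d\gamma-1\|_{L^{2r}(\gamma)}\ll\Gamma$. H\"older's inequality, applied on $(-\infty,x]$ if $x\le0$ and on $(x,\infty)$ otherwise, gives $|G((-\infty,x])-\Phi(x)|\ll\Gamma\varphi(x)^{1-1/(2r)}$. So $W_r(G,\gamma)\ll\Gamma$ by \eqref{led}.

\medskip
\noindent\emph{2) Lower bound.} Let $w=W_r(S_n^*,\N)+D$, which tends to $0$ by the upper bound. Since $W_r\ge W_1=\zeta_1$, Theorem \ref{thK} reduces the claim to $\Omega_n(c)\ll w$. We choose
\[
y=4\sqrt{r\log(1/w)},\qquad B=yb .
\]
Consider the disjoint events
\[
\{Z_i>B\}\cap\big\{Z_j\le b\text{ for all }j\ne i,\ |S^{(i)}|\le y/4\big\},\qquad1\le i\le n .
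\]
The second set is independent of $Z_i$ and has probability at least $1/2$. On the intersection, $|S_n^*|-y/2\ge Z_i/(4b)$. Therefore
\begin{equation}\label{big}
n\E[(Z/b)^r;Z>B]\ll\E\big(|S_n^*|-y/2\big)_+^r\ll w^r+\E\big(|\N|-y/2\big)_+^r\ll w^r .
\end{equation}
By \eqref{trunc}, it follows that $W_r(S^*_{n,B},\N)\ll w$.

It remains to control the steps between $b$ and $B$. For $0\le s\le y/(32r)$, let
\[
Q(s)=n\E[\cosh(sZ/b);\,b<Z\le B].
\]
Then $Q(s)\le e^{sy}D\le\sqrt w$. Also $e^{Ms}\le w^{-o(1)}\le\ep^{-o(1)}$, because $w\gg\ep^6$. In Lemma \ref{lemexp} with $z=s$ we have $V\le2Q(s)/n$ and $|U_B(\pm s)|\le e^s/b+2/n$. So the lemma applies and gives, uniformly in $s$,
\begin{equation}\label{lap}
\log\E e^{sS^*_{n,B}}-\frac{s^2}2=(1+o(1))Q(s)+O(we^{Ms})=o(1).
\end{equation}
Let $r'=r/(r-1)$ and $0\le s\le y/(32rr')$. Couple $S^*_{n,B}$ and $\N$ optimally. By H\"older's inequality and \eqref{lap} at the point $r's$,
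\[
\big|\E e^{sS^*_{n,B}}-e^{s^2/2}\big|\ll sw\big(\|e^{sS^*_{n,B}}\|_{r'}+\|e^{s\N}\|_{r'}\big)\ll sw\,e^{r's^2/2}.
\]
Comparing with \eqref{lap}, we get $Q(s)\ll we^{r's^2}$. For $1\le x\le y$, the choice $s=x/(32rr')$ now yields
\[
n\Pb(xb<Z\le B)\le2e^{-sx}Q(s)\ll w\,e^{-x^2/(64rr')} .
\]
Integrating in $x$ gives $n\E[e^{cZ^2/b^2};b<Z\le B]\ll w$ for $c<1/(64rr')$. With \eqref{big}, this proves that $\Omega_n(c)\ll w$. \qed

\section{Proof of Corollary \ref{cor1}}

If $\E Z^{2+\rho}<\infty$, then $\delta_n\ll n^{-\min(\rho,2)/2}$. If also $r\le2+\rho$, the choice $y=1$ gives $\Omega_n(C)\ll n^{-\rho/2r}$. So item [i] follows from \eqref{rough} and the two theorems.

For item [ii], it suffices to show that $\Delta_n\gg m_n$, since $n^{-9/8}=o(m_n)$. If $p<5/8$, then \eqref{k4S} and Lemma \ref{lemcum} show that $\kappa_4(\bar S_n)/n$ tends to the left side of \eqref{nondeg}. Hence $\Delta_n\gg n^{-1}+|2q-1|v_n^{-3/2}\asymp m_n$. If $p\ge5/8$, then $\delta_n+1/n=O(1/n)=o(m_n)$, and the second bound in \eqref{rough} applies. \qed

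\section{Proof of Corollary \ref{cor2}}

Here $\eta_n=0$, and $b_n/\sqrt n$ has a positive limit. By Theorems \ref{thK} and \ref{thW}, it is enough to decide when $\Delta_n$, $A_n(c)^r$ and $\Omega_n(c)$ are $O(n^{-\beta})$, and to check that the answers do not depend on $c$.

\medskip
\noindent\emph{1) The term $\Delta_n$.} Condition (b) implies $\delta_n\ll n^{-\beta}$. So (a) and (b) give $\Delta_n\ll n^{-\beta}$, by \eqref{rough}.

Conversely, let $\Delta_n\ll n^{-\beta}$. Since $n\Pb(Z>b_n)\le\Delta_n$, we have $\Pb(Z>x)=O(x^{-2-2\beta})$. If $\beta<1$, this is (b), and (a) follows from \eqref{rough}.

Let $\beta=1$. The previous case applies to every smaller exponent, so $p\le5/8$ and $\E Z^3<\infty$. We also have $|2q-1|v_n^{-3/2}\ll1/n$. Since $1-\E\bar Z\ll1/b$, the identity \eqref{k4S} becomes
\begin{equation}\label{last}
\kappa_4(\bar S_n)=n\E[Z^4;Z\le b_n]+k_4+O(n),
\end{equation}
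and the left side is $O(n)$. If $p<5/8$, then $k_4=O(n)$, so $\E Z^4<\infty$, and (a) again follows from \eqref{rough}. If $p=5/8$, then necessarily $q=1/2$, and $k_4=-9n\log n+O(n)$ gives \eqref{exc}.

Finally, let $p=5/8$ and $q=1/2$, and assume \eqref{exc}. Then $\E[Z^4;x<Z\le2x]=O(1)$, so $\Pb(Z>x)=O(x^{-4})$. Hence the last term of \eqref{Delta} is $O(1/n)$, and \eqref{last} gives $\Delta_n\ll1/n$.

\medskip
\noindent\emph{2) The term $A_n$.} Put $s=\beta/r-1/2$. The bound $A_n(c)^r\ll n^{-\beta}$ means that, for some $L$,
\[
e^{-cn\psi(u)}\le Lun^{-s}\qquad\text{for all }u\ge1,\ n\ge1 .
\]
This is automatic if $s\le0$. Let $s>0$. If $\psi(u)\gg u^{-1/s}$, the inequality follows from $e^{-x}\ll x^{-s}$. Conversely, taking $n=\lceil(2Lu)^{1/s}\rceil$ gives $\psi(u)\gg u^{-1/s}$. This is condition (c).

\medskip
\noindent\emph{3) The term $\Omega_n$.} Assume \eqref{tailW}, and take $y=\delta\sqrt{\log n}$. The second term in the definition of $\Omega_n(c)$ is then $O(n^{-\beta})$. The first is at most $n^{1+c\delta^2}\Pb(Z>b)\le n^{c\delta^2-r\beta+o(1)}$. As $r>1$, this is $O(n^{-\beta})$ for small $\delta$.

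Conversely, assume that $\Omega_n(c)\ll n^{-\beta}$. Choose $L$ so large that $x^r\le n^{-r}e^{cx^2}$ for all $x\ge L\sqrt{\log n}$. For any $y\ge1$, split the expectation below at $Z=yb$. Letting $y$ approach the infimum, we get
\[
n\E\big[(Z/b)^r;\,Z>Lb\sqrt{\log n}\,\big]\le n^{-r}\Omega_n(c)+\Omega_n(c)^r\ll n^{-r\beta}.
\]
This is \eqref{tailW} along the sequence $x=Lb_n\sqrt{\log n}$, and monotonicity extends it to all large $x$. \qed

\end{document}
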